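# The stable phase and the entropy force between two horizons in (n+2)-dimensional de Sitter space

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effective thermodynamics of (n+2)-dimensional Reissner–Nordström–de Sitter space, with an interaction entropy between its two horizons, is studied analytically for every n ≥ 2 and every charge. We prove that at most one locally stable state exists at given temperature, pressure and charge. Hence there is no first-order transition between stable phases, and the stable region ends on a spinodal that contains no critical point. We also prove that the entropy force between the horizons is strictly attractive in every stable state. The transitions and the repulsion found numerically in earlier work on this model therefore occur only in unstable states.

## I. Introduction

The accelerated expansion of the universe gives a direct reason to study black holes in de Sitter space. Their thermodynamics is difficult because the black hole horizon and the cosmological horizon generally have different temperatures. Both horizons depend on the same parameters, however, so the region between them can be described by one effective first law [1,2].

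Zhang, Zhao and Ma [3] added an interaction term to the two horizon entropies. They fixed it by requiring the effective temperature to equal the horizon temperatures whenever these coincide. The construction was extended to n+2 dimensions in Ref. [4]. Recently, Ashfaq, Alessa and Shahzad [5] proved that it gives the same entropy for a large class of four-dimensional metrics, and that the effective temperature is a weighted mean of the horizon temperatures.

The phase structure of this model has been explored numerically. Zhang, Wang, Ma and Wang [6] located divergences of the response functions for n = 2, 4, 6 at one value of the charge, and interpreted them as second-order transitions. In four dimensions, Refs. [7,8] later found a van der Waals-like first-order transition with a critical point. On the other hand, Ref. [9] observed a negative isochoric heat capacity for several small values of the electric potential. To our knowledge, the set of stable states has not been determined in any dimension.

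Following Verlinde [10], the interaction entropy has also been used to define a force between the horizons [6,9,11,12]. Plots of this force show a repulsive range, which was proposed as a cause of the cosmic acceleration.

Here both questions are settled for all dimensions and charges. A state is called *stable* if the Hessian of M(S,V) at fixed Q is positive definite. Equivalently, the isochoric heat capacity $C_V$ and the isothermal compressibility $\kappa_T$ are both positive and finite. Positivity of $C_P$ alone is not sufficient. We show that:

1. Every stable state has $Q\ne0$ and $(r_+/r_c)^{n+1}<1/6$.
2. For $Q\neq0$, the stable states correspond one-to-one to the points of a region $0<T<T_{\max}$, $0<P<P_s(T)$. There is no phase transition in this region and no critical point on its edge $P=P_s(T)$.
3. The entropy force is attractive in every stable state.

Section II reduces the Hessian to a short closed form. Section III proves the first two statements and Section IV the third. Section V gives the conclusions, and the Appendix proves some elementary bounds. We set $G=\hbar=k_B=1$ and the speed of light to one.

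## II. Effective thermodynamic quantities

The metric is $ds^2=-f\,dt^2+dr^2/f+r^2d\Omega_n^2$, with

$$f=1-\frac{m}{r^{n-1}}+\frac{q^2}{r^{2n-2}}-\lambda r^2,\qquad m=\omega_nM,\quad q^2=\frac{n\omega_n^2Q^2}{8(n-1)},\quad\omega_n=\frac{16\pi}{n\Omega}.\tag{2.1}$$

Here $\Omega=\mathrm{Vol}(S^n)$ and $\lambda=1/l^2$. Let $x=r_+/r_c$ be the ratio of the horizon radii. The model [3,4,6] is defined by $dM=T_{\rm eff}dS-P_{\rm eff}dV+\phi_{\rm eff}dQ$, with

$$V=\frac{\Omega\,(r_c^{n+1}-r_+^{n+1})}{n+1},\qquad S=\frac\Omega4(r_c^n+r_+^n)+S_{AB},$$

$$S_{AB}=\frac\Omega4r_c^n\left[C(1-x^{n+1})^{\frac n{n+1}}-2+\frac{n}{2n+1}\,\frac{1+x^{2n+1}}{1-x^{n+1}}\right],\qquad C=\frac{3n+2}{2n+1}.\tag{2.2}$$

We use the abbreviations

$$\nu=\frac1{n+1}\le\frac13,\quad k=1-2\nu,\quad\gamma=2-\nu,\quad a=r_+^{n+1},\quad b=r_c^{n+1},\quad v=b-a,$$

so that $C=1+1/\gamma$. With $w=r^{n+1}$ and $h(w)=w^k+q^2w^{-k}$, we have $r^{n-1}f=h(w)-m-\lambda w$. The horizon conditions and the horizon temperatures $T_+,T_c$ give

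$$\lambda=\frac{h(b)-h(a)}v,\qquad m=h(a)-a\lambda,$$

$$I_+\equiv h'(a)-\lambda=\frac{4\pi\nu T_+}{r_+},\qquad I_c\equiv\lambda-h'(b)=\frac{4\pi\nu T_c}{r_c}.\tag{2.3}$$

The function $h''$ changes sign at most once, from positive to negative, and $h'>0$ wherever $h''<0$. Thus every pair $0<a<b$ with $I_+\ge0$ has $I_c>0$, $\lambda>h'(b)>0$, and $f>0$ between the horizons. These pairs are the states of the system.

For a constant T, put $\vartheta=4\pi\nu T$ and

$$\Psi=\omega_n(M-TS)=m-\vartheta\Sigma,\qquad\Sigma=\frac{a^{1-\nu}-b^{1-\nu}+Cv^{1-\nu}}{1-\nu}+\frac{a^\gamma+b^\gamma}{\gamma v}.\tag{2.4}$$

The derivative at fixed volume is $D=\partial_a+\partial_b$. Below, subscripts b and D denote derivatives. We find

$$\Gamma\equiv vD\Psi=bh'(a)-ah'(b)+h(a)-h(b)-\vartheta\,(ba^{-\nu}+ab^{-\nu}).\tag{2.5}$$

The equation $\Gamma=0$ means $T=T_{\rm eff}$. It gives $T_{\rm eff}=(T_++x^{n+2}T_c)/(1+x^{n+2})$, which for n = 2 is the formula of Ref. [5].

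Since $D\Sigma>0$, both (S,V) and (a,b) are local coordinates. The function $M-TS+PV$ is stationary at a state with $T_{\rm eff}=T$ and $P_{\rm eff}=P$, and V is linear in (a,b). Stability is therefore equivalent to positive definiteness of the Hessian of $\Psi(a,b)$.

After differentiating, we choose the unit of length so that b = 1, and write

$$a=\varepsilon=x^{n+1},\qquad v=1-\varepsilon,\qquad\eta=\varepsilon/v,\qquad d=1+\varepsilon x.$$

Let $\xi=x^{n-1}$ and $\psi=nq^2/(r_+r_c)^{n-1}$. Then $\varepsilon I_++I_c=2\nu(1-\xi)(1-\psi)$, so $\psi<1$. We divide h and $\vartheta$, and hence $\Psi$, by the positive constant $\nu(1-\xi)(1-\psi)$. This makes $\varepsilon I_++I_c=2$. Define

$$X=k\frac{1+\xi}{1-\xi},\qquad R=k\frac{1+\psi}{1-\psi}\ge k,\qquad g_2=X+R,\qquad g_3=2g_2-XR-k^2.\tag{2.6}$$

The charge now enters only through R, and

$$h''(1)=-g_2,\quad h'''(1)=g_3,\quad\varepsilon^2h''(\varepsilon)=R-X,\quad\varepsilon^3h'''(\varepsilon)=2(X-R)-XR+k^2.\tag{2.7}$$

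We measure the temperature by $\Theta=\varepsilon d\,\vartheta/x=\varepsilon(I_++\varepsilon I_c)$. Then

$$I_c=\frac{2-\Theta}{1-\varepsilon^2},\qquad\varepsilon I_+=\frac{\Theta-2\varepsilon^2}{1-\varepsilon^2},$$

so $T_+\ge0$ means $\Theta\ge2\varepsilon^2$. Applying the identity $(1-k^2)h'=-3wh''-w^2h'''$ to $I_++I_c=h'(\varepsilon)-h'(1)$ gives

$$(1-k^2)\frac{\Theta+2\varepsilon}{1+\varepsilon}=X-R+XR-k^2-\varepsilon(g_2+XR+k^2).\tag{2.8}$$

Equivalently,

$$\Theta=1+\varepsilon^2-(1+\varepsilon)(1+R)\Delta,\qquad\Delta=\frac{1+\varepsilon-vX}{1-k^2}.\tag{2.9}$$

The Hessian has the entries $Y=v\Psi_{bD}=\Gamma_b$, $W=\varepsilon^2v\Psi_{DD}=\varepsilon^2\Gamma_D$ and $U=v\Psi_{bb}/\varepsilon$. The first two follow from Eq. (2.5). For the third we use $vm_{bb}/\varepsilon=g_2-2I_c/v$ and

$$-\Sigma_{bb}=\nu(Cv^{-1-\nu}-1)+\frac1\gamma\left[\frac{\nu(1-\nu)}v-\frac{2\nu\varepsilon}{v^2}-\frac{2(\varepsilon^2+\varepsilon^\gamma)}{v^3}\right].$$

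The result is

$$\begin{aligned}
Y&=vI_c+\varepsilon g_2+\frac{(1+\nu)x\Theta}d=\frac2{1+\varepsilon}+\varepsilon g_2-y\Theta,\\
W&=R-X+\varepsilon^3g_2+\frac{4\varepsilon^2}{1+\varepsilon}+(\nu+\varepsilon vy)\Theta,\\
U&=g_2-\frac4{v^2(1+\varepsilon)}+\frac{\sigma\Theta}{\varepsilon^2},
\end{aligned}\tag{2.10}$$

where

$$y=\frac1d\left[\frac{1-x}{1+\varepsilon}-\nu x\right],\qquad
\sigma=\frac{\nu x}d\left[Cv^{-\nu}-v+\frac{1-\nu-2\eta}\gamma\right]+\frac{2\eta^2}d\left[\frac d{1+\varepsilon}-\frac{1+x}\gamma\right].\tag{2.11}$$

The first form of Y shows that $Y>0$. The sign of W is the sign of $C_V$. Where $W\neq0$, an isotherm is a curve a(v) with tangent $\partial_b-\varepsilon cD$. Writing A(v) for the value of $\Psi$ along it, we have

$$c=\frac{\varepsilon Y}W,\qquad A''=\frac\varepsilon v\,(U-cY).\tag{2.12}$$

The pressure is a positive constant times $-A'$. A state is stable exactly when $W>0$ and $A''>0$.

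## III. Phase transition

Call a state *weakly stable* if its Hessian is positive semidefinite. Since $Y>0$, such a state has $W>0$. We first locate these states and then follow the isotherms through them. Throughout, $s=\varepsilon^{1/2}$, $t=\varepsilon^{1/3}$ and $u=-\ln\varepsilon$.

### A. Location of the stable states

Put $R_0=\frac32+2\varepsilon$ and $\rho=R_0-R$. We shall show that every weakly stable state satisfies

$$\varepsilon<\tfrac16,\qquad T_+>0,\qquad\rho>0,\qquad\Theta\le14.5\,\varepsilon^2+\tfrac49\rho.\tag{3.1}$$

Weak stability implies $U-2c_0Y+c_0^2W/\varepsilon\ge0$ for every real $c_0$. For $c_0=s/(1+s^3)$ the explicit terms in X cancel, and this becomes

$$L\equiv R+K\Theta\ \ge\ R_*\equiv\frac2{1+\varepsilon}\left[\frac{(1+s^3)^2}{v^2}+s\right].\tag{3.2}$$

Here, by (A1),

$$K=\frac{(1+s^3)^2\sigma}{2\varepsilon^2}+s(1+s^3)y+\frac{\nu+\varepsilon vy}2\le\frac{(1+s^3)^2\sigma}{2\varepsilon^2}+\frac5{16}.\tag{3.3}$$

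Let $\bar K$ be the last expression with $\sigma$ replaced by its bound $\bar\sigma$ from (A3). At fixed $\varepsilon$ and n, L is affine in R. The largest allowed value $R_e$ of R corresponds to $T_+=0$, that is, $\Theta=2\varepsilon^2$. By (A2), $R_e\le2+6\eta$.

*The endpoint $R_e$.* We claim that

$$2+6\eta+2\varepsilon^2\bar K<R_*\qquad\text{for }\varepsilon\ge1/25,\tag{3.4}$$

so that $L(R_e)<R_*$ in this range. Indeed,

$$v^2(1+\varepsilon)(R_*-2-6\eta)=2p(s),\qquad p=s-2s^2+s^4+s^5+3s^6.$$

By Descartes' rule, $p'$ has at most two positive zeros. Since $p'(0.4)=-0.03168$ and $p'(0.5)>0$, the only local minimum lies in (0.4, 0.5). There p is convex, so $p\ge p(0.4)-0.0032>0.124$. Also $p(0.2)>0.122$. Hence $2p>0.244$ for $\frac1{25}\le\varepsilon\le\frac14$, and $2p\ge2p(\frac12)>0.281$ for $\varepsilon\ge\frac14$.

On the other side, $v(1+s^3)^2\le1$, because $(2s+s^4)(1-s^2)<0.77+0.15$. Therefore

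$$v^2(1+\varepsilon)\,2\varepsilon^2\bar K\le(1-\varepsilon^2)\bar\sigma+\tfrac58\varepsilon^2v(1-\varepsilon^2).$$

The first term is below 0.214, since $t(1-t^6)<0.62$. The second is below 0.028 for $\varepsilon\le\frac14$, and always below 0.061. This proves Eq. (3.4).

*The range $\varepsilon\ge1/6$.* The functions $v(1+s^3)$ and $\bar\sigma/\varepsilon^2$ decrease with $\varepsilon$. So $v^2\bar K$ is at most its value at $\varepsilon=1/6$, which is below 2.93. Equations (2.9) and (A2) give $R\le2+6\eta-3(\Theta-2\varepsilon^2)/v^2$. Thus $L\le2+6\eta+2\varepsilon^2\bar K<R_*$, and no state in this range is weakly stable.

*The range $\varepsilon<1/6$.* Insert the linear bound $\Delta_0$ of (A2) into Eq. (2.9). This gives $\Theta\le\mu\varepsilon^2+(1+\varepsilon)\Delta_0\rho$, where $0<(1+\varepsilon)\Delta_0\le\frac49$ and

$$\mu=\begin{cases}-\dfrac1{9\varepsilon^2}+\dfrac4{3\varepsilon}+\dfrac{55}9+\dfrac{8\varepsilon}3\le10.6,&n\le3,\\[2ex]-\dfrac{0.08}{\varepsilon^2}+\dfrac{1.556}\varepsilon+6.436+2.8\varepsilon\le14.5,&n\ge4.\end{cases}$$

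We have $\mu<0$ for $n\le3$, $\varepsilon\le\frac1{16}$ and for $n\ge4$, $\varepsilon\le\frac1{25}$. In these cases $\Theta>0$ forces $\rho>0$.

In the remaining cases we may assume $R_0\le R_e$, since otherwise $\rho>0$ already. At $R=R_0$, (A4) gives $\sigma\Theta/(2\varepsilon^2)\le j$, with $j=0.97$ for $s\ge\frac14$. For $n\ge4$ and $\frac15\le s\le\frac14$ we have $\mu<11.1$ and can take $j=0.75$. Using $2/[v^2(1+\varepsilon)]\ge2+2\varepsilon+4\varepsilon^2$, we obtain

$$\begin{aligned}R_*-L(R_0)&\ge(1+2s^3)(2-j+2\varepsilon+4\varepsilon^2)+2s-2s^3-R_0-4.54\varepsilon^2\\&\ge\tfrac12-j+2s-0.54\varepsilon^2>0.\end{aligned}$$

So Eq. (3.2) fails at both ends of $[R_0,R_e]$, and hence on the whole interval. This proves $\rho>0$ and the bound on $\Theta$.

Finally, $T_+=0$ is excluded by Eq. (3.4) if $\varepsilon\ge\frac1{25}$. For smaller $\varepsilon$ it is excluded by $L\le R_0+2\varepsilon^2\bar K<2<R_*$. This completes the proof of Eq. (3.1).

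### B. Monotonicity along an isotherm

Next we show that every weakly stable state satisfies

$$\frac{d}{dv}\left(v^{1+\nu}A''\right)>0.\tag{3.5}$$

By Eq. (3.1) and (A5), such a state has $k\le X\le1.4$, $k\le R<\frac{11}6$ and $\rho<\frac32$. Since $g_3=4-(2-X)(2-R)-k^2$, it follows that $0<g_3<2g_2$. Also $\Theta\le1+\varepsilon^2-\frac49v^2<1$ by (A2). Equations (2.10) and (3.1), with (A1) and (A5), give

$$Y\ge2-0.82\varepsilon+5.7\varepsilon^2-0.62\rho\ge1.96-0.62\rho,$$

$$W\le\tfrac12+2\nu+2\varepsilon^2-\rho+(\nu+0.0445)\Theta\le0.575+2.41\nu-0.83\rho.$$

The ratio of these bounds increases with $\rho$, so

$$c\ge\frac{3.4\,\varepsilon}{1+4.2\nu}\ge1.4\,\varepsilon.\tag{3.6}$$

Along an isotherm, $\Gamma$ and its tangential derivative vanish. The terms containing $a''$ and $a'''$ therefore drop out of $(vA)'''$, leaving

$$(vA)'''=(v\Psi)_{bbb}-3\varepsilon c\,\Gamma_{bb}+3\varepsilon^2c^2\Gamma_{bD}-\varepsilon^3c^3\Gamma_{DD}.$$

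From Eqs. (2.5) and (2.7),

$$\begin{aligned}
\Gamma_{bb}&=g_2-\varepsilon g_3-\nu(1+\nu)x\Theta/d,\\
Z_1\equiv\varepsilon^2\Gamma_{bD}&=R-X+2\varepsilon^2g_2-\varepsilon^3g_3+\nu\Theta\left[1-(1+\nu)\varepsilon^2x/d\right],\\
Z_2\equiv-\varepsilon^3\Gamma_{DD}&=(2-3\varepsilon)(R-X)+XR-k^2-3\varepsilon^3g_2+\varepsilon^4g_3+\nu\Theta\left[(1+\nu)(1+\varepsilon^3x)/d-2\varepsilon\right].
\end{aligned}$$

Since $vA'''+(1+\nu)A''=(vA)'''-\gamma A''$, we obtain

$$vA'''+(1+\nu)A''=\varepsilon\,(H_0+cH_1+c^2H_2),\tag{3.7}$$

where

$$H_0=B-E\Theta,\qquad H_1=(3+\gamma/v)Y-3\Gamma_{bb},\qquad\varepsilon H_2=3(Z_1-W)+cZ_2,$$

$$B=\frac\gamma v\left[\frac4{v^2(1+\varepsilon)}-g_2\right]-g_3,\qquad
E=\frac{2\gamma}{v^3(1+\varepsilon)}-\frac1d\left[\frac{2(1+x)}{v^3}+\frac{\nu x(3-\varepsilon)}{v^2}+\frac{\nu^2x}v\right].$$

*The term $H_0$.* B decreases with X, so we may replace X by the bound $\bar X$ of (A5). Then B is affine in $\rho$, with slope $\gamma/v+2-\bar X\ge\frac{34}{15}$. At $\rho=0$, use $4/[v^2(1+\varepsilon)]\ge4+4\varepsilon+8\varepsilon^2$ and $1/v\ge1+\varepsilon+\varepsilon^2$ to get

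$$B\ge\tfrac12-\varepsilon+23\varepsilon^2-\nu(2.2+10.1\varepsilon+9.1\varepsilon^2)+\nu^2(2.68+2.28\varepsilon+3.6\varepsilon^2).$$

The right side decreases with $\nu$ on $[0,\frac13]$. At $\nu=\frac13$ it is at least $0.064-4.12\varepsilon+20.3\varepsilon^2$, which exceeds $-1.85\varepsilon$.

Because $d\le1+\varepsilon$ and $v(3-\varepsilon)\ge2$, we also have

$$E\le\frac{2(1-\nu-x-\nu x)}{v^3(1+\varepsilon)},\qquad\frac2{v^3(1+\varepsilon)}<3.$$

Hence (A6) and Eq. (3.1) give $E\Theta\le0.44\varepsilon+\frac43\rho$, and

$$H_0\ge-2.3\varepsilon+0.9\rho.\tag{3.8}$$

*The term $H_1$.* We have $H_1\ge(3+\gamma/v)(1.96-0.62\rho)-3g_2+3\varepsilon g_3$, and this bound also decreases with X. At $X=\bar X$ its slope in $\rho$ is at least $-1.1$. At $\rho=0$ we then have $g_3\ge2.5$, and the bound is at least $2.3-1.78\varepsilon+\nu(2-12.76\varepsilon)>1.9$. Thus

$$H_1\ge1.9-1.1\rho>0.\tag{3.9}$$

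*The term $H_2$.* Equation (2.8) and $XR\ge k^2$ imply

$$XR-k^2\ge R-X+\varepsilon g_2+\frac{2\varepsilon+4\nu(1-\nu)\Theta}{1+\varepsilon}.$$

Together with $y\le\nu u/(1+\varepsilon)$ and $\varepsilon u<0.3$, this gives

$$Z_2-3vW\ge\varepsilon g_2(1-6\varepsilon^2)+\frac{2\varepsilon(1-6\varepsilon v)+\nu\Theta v^2(1-3\varepsilon u)}{1+\varepsilon}>0.$$

Therefore $cZ_2>3\varepsilon vY$, and

$$\frac{H_2}3>vY+\frac{Z_1-W}\varepsilon=\frac{2-6\varepsilon}{1+\varepsilon}+\varepsilon\left[(3-2\varepsilon)g_2-\varepsilon g_3\right]-\Theta\left[2vy+\frac{\nu(1+\nu)\varepsilon x}d\right].$$

The last bracket is at most $2v(1-t)/(1+\varepsilon)$, and $\Theta<1$. Hence $H_2>6(vt-2\varepsilon)/(1+\varepsilon)>0$.

Combining these bounds with Eq. (3.6),

$$H_0+cH_1+c^2H_2\ge-2.3\varepsilon+0.9\rho+1.4\varepsilon(1.9-1.1\rho)\ge0.36\varepsilon+0.6\rho>0.$$

This proves Eq. (3.5).

### C. The phase diagram

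At fixed x, $T_{\rm eff}$ is a linear combination of $r_c^{-1}$ and $q^2r_c^{1-2n}$. It is therefore increasing on at most one interval of $r_c$. Every stable state lies in that interval, because

$$(a\partial_a+b\partial_b)\Gamma=W/\varepsilon+vY>0.$$

So two stable states with the same x, $T_{\rm eff}$ and Q coincide. For Q = 0 the interval is empty, and no state is stable.

Let $Q\ne0$, and follow the isotherm through a stable state towards larger v, now with a fixed unit of length. The variable a decreases, but $a^{2k}>q^2$ because $h'(a)>0$. If stability were lost at a finite v, the limit would be a weakly stable state. It would have $W>0$, $T_+>0$ by Eq. (3.1), and $A''>0$ by Eq. (3.5). It would then be stable and the curve would continue. So the isotherm remains stable up to $v=\infty$, where $x\to0$.

Any two such curves at the same temperature contain states with the same small x, and therefore coincide.

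Towards smaller v, a increases while $v>5a$. The stable part thus ends at some $v_s>0$, in a weakly stable state with $W>0$ and $T_+>0$. Hence $A''(v_s)=0$, and Eq. (3.5) gives $A'''(v_s)>0$. On $(v_s,\infty)$ the pressure decreases strictly. It tends to zero because $A'=\Psi_b\to0$.

It remains to find the temperatures that occur. Let

$$T_{RN}(r_+)=\frac{n-1}{4\pi r_+}\left(1-\frac{q^2}{r_+^{2n-2}}\right)$$

be the temperature of the asymptotically flat black hole. Its maximum, attained at the Davies point [13], is

$$T_{\max}=\frac{(n-1)^2}{2\pi(2n-1)}\left[(2n-1)q^2\right]^{-1/(2n-2)}.\tag{3.10}$$

The inequality $I_++\varepsilon I_c<h'(a)$ shows that $T_{\rm eff}<T_{RN}(r_+)\le T_{\max}$ in every state.

Conversely, let $0<T<T_{\max}$. As $b\to\infty$, $\Gamma/b$ and its D-derivative tend locally uniformly to $h'(a)-\vartheta a^{-\nu}$ and its derivative. The zeros of this limit are the roots of $T_{RN}=T$. The smaller root is simple with positive slope, so it persists for large v with $W>0$ and $T_+>0$. There $A''=\nu\vartheta v^{-1-\nu}[1+o(1)]>0$, so the state is stable. We have proved the following.

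**Theorem 1.** *Let $n\ge2$. For Q = 0 there is no stable state. For $Q\ne0$, every stable state has $x^{n+1}<1/6$, and $(T_{\rm eff},P_{\rm eff})$ maps the stable states bijectively onto a region*

$$0<T<T_{\max},\qquad0<P<P_s(T)<\infty.$$

*On the edge $P=P_s(T)$ one has $(\partial P/\partial V)_T=0$ and $(\partial^2P/\partial V^2)_T<0$.*

The map is analytic with nonzero Jacobian. The Gibbs free energy of the stable states is therefore single-valued and analytic, which excludes a transition of any order between them. The edge is an ordinary spinodal, at which $\kappa_T\propto(P_s-P)^{-1/2}$.

We can now compare with earlier results. The transition points of Ref. [6] for n = 2 and n = 4 have $\varepsilon\approx0.205$ and $0.175$, so they are unstable by Theorem 1. The point for n = 6 has $\varepsilon\approx0.157$ and $R-X\approx-0.52$, and Eq. (2.10) gives $W<0$. The coexisting phases tabulated in Ref. [8] all have $\varepsilon>0.26$.

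The critical point of Ref. [8], at $x=0.65646$ and $Q/r_+=0.378244$, provides an independent check of our formulas. Substitution gives $U\approx cY\approx-2.311$, and the three terms in Eq. (3.7) are 7.20, −9.14 and 1.94. Thus $A''$ and $A'''$ vanish there within rounding, as they should. But $W\approx-0.549$, so this critical point has negative $C_V$.

## IV. Entropy force

As in Ref. [6], the force between the horizons is

$$F=-T_{\rm eff}\left(\frac{\partial S_{AB}}{\partial r}\right)_{T_{\rm eff},Q},\qquad r=r_c-r_+,\tag{4.1}$$

and $F<0$ means attraction. Write $S_{AB}=\frac\Omega4(1-\nu)\Sigma_{AB}$. At b = 1,

$$D\Sigma_{AB}=-\frac{1-x^n-2\varepsilon}v,\qquad J\equiv\partial_b\Sigma_{AB}=Cv^{-\nu}-2+\frac1v-\frac{1+\varepsilon^\gamma}{\gamma v^2}.$$

Along the isotherm, $dr/dv=\nu[1+c(x-\varepsilon)]$. Hence

$$F=-\frac{n\Omega}4\,T_{\rm eff}\,r_c^{n-1}\,\frac{J+c\,\eta\,(1-x^n-2\varepsilon)}{1+c\,(x-\varepsilon)}.\tag{4.2}$$

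In a stable state the denominator is positive. For the numerator, $v^{-\nu}=(1+\eta)^\nu\ge1+\nu\eta-\frac12\nu(1-\nu)\eta^2$ gives

$$J\ge\nu\eta-\eta^2\left[\frac{1+1/x}\gamma+\frac{C\nu(1-\nu)}2\right].$$

For $\varepsilon<\frac16$, convexity in $\nu$ gives $x^n=\varepsilon^{1-\nu}\le\varepsilon+3\nu(t^2-t^3)\le\varepsilon+0.41\nu$. Also $1/v\le1.2$, $1/\gamma\le0.5+0.3\nu$ and $C(1-\nu)\le1.5$. Consequently

$$J\ge\eta(0.43\nu-1.2\varepsilon)\ge\eta\varepsilon(2.58\nu-1.2),\qquad1-x^n-2\varepsilon\ge0.5-0.41\nu.$$

With Eq. (3.6), the numerator is at least

$$\eta\varepsilon\,\frac{0.5-3.86\nu+10.8\nu^2}{1+4.2\nu}.$$

This is positive, since the quadratic has negative discriminant. We have proved the following.

**Theorem 2.** *For every $n\ge2$ and every charge, $F<0$ in every stable state.*

The same holds if the derivative in Eq. (4.1) is taken at fixed cosmological constant and charge. Then $I_+da=-I_c\,db$, so c is replaced by $(2-\Theta)/[v(\Theta+2\varepsilon)]$. This exceeds $8/9$ because $\Theta<1$, so it also satisfies Eq. (3.6).

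Equation (4.2) also determines the force as the horizons approach each other. Let $x\to1$ at fixed $r_c$ and fixed $\psi<1$, with $\psi\ne1/n$. Then

$$W\to2(R-\gamma),\qquad Y\sim\frac2v,\qquad J\sim-\frac2{\gamma v^2},\qquad T_{\rm eff}\sim\frac{(n-1)(1-\psi)(1-x)}{4\pi r_c},$$

and therefore

$$F\sim-\frac{n(n-1)^2\,\Omega\,r_c^{n-2}}{16\pi(n+1)(2n+1)}\;\frac{1-\psi^2}{(1-n\psi)(1-x)}.\tag{4.3}$$

For $\psi<1/n$, which includes all the charges used in Ref. [6], the force tends to $-\infty$. The limit $+\infty$ reported there does not follow from the definition (4.1). In the arXiv version of Ref. [6], the last term in the denominator of Eq. (3.4) changes sign between the first expression and its expanded form. Repulsion near x = 1 does occur for $1/n<\psi<1$, but these states are unstable by Theorem 1.

## V. Conclusions

In every dimension $n+2\ge4$, the effective system formed by the two horizons has exactly one stable phase if it is charged and none if it is neutral. This phase has positive pressure, satisfies $x^{n+1}<1/6$, and exists precisely below the temperature (3.10). Its isotherms resemble the gas branch of a van der Waals fluid, and there is no stable liquid branch.

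The entropy force is attractive throughout the stable phase. Within this model, a repulsion that could accelerate the expansion is therefore available only in thermodynamically unstable states.

Two limits of these results should be noted. First, stability here is local and thermodynamic. At fixed V the entropy grows like $r_c^{2n+1}$ as $x\to1$, faster than the mass, so $M-TS+PV$ has no global minimum and the stable phase is metastable. Second, the results concern the entropy (2.2). The different calibration of Ref. [14], compared with the present one in Ref. [5], defines another model and is not covered.

## Appendix: Elementary bounds

**Bound on y.** The function $1-(1+\nu)\varepsilon^\nu$ has no interior maximum in $\nu\in[0,\frac13]$. Hence, with $y_0=\max(0,1-4t/3)$,

$$y\le\frac{y_0}{1+\varepsilon},\qquad sy_0\le0.121,\qquad\varepsilon y_0\le0.0445.\tag{A1}$$

The last two maxima occur at $t=9/20$ and $t=9/16$.

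**Bounds on Δ.** With $z=u/2$ we have $X=k\coth kz$ and $\Delta=v(\coth z-k\coth kz)/(1-k^2)$. The expansion

$$k\coth kz=\frac1z+\sum_{i\ge1}\frac{2k^2z}{k^2z^2+\pi^2i^2}$$

is concave in $k^2$, so $\Delta$ decreases with k. Thus $\Delta$ is at least its limit at k = 1,

$$\Delta_1=\frac v2\left(\coth z-\frac z{\sinh^2z}\right)=\frac{1+\varepsilon}2-\frac{\varepsilon u}v.$$

The function $\sinh z\cosh z-z-\frac23\sinh^3z/\cosh z$ vanishes at zero and has derivative $\frac23\sinh^4z/\cosh^2z$. Hence $\Delta_1\ge\frac v3\tanh z$.

For $n\le3$ we have $k\le\frac12$, so $\Delta\ge\frac23(1-s)^2\ge\frac49-\frac43\varepsilon$.

Finally, $v(\Delta_1-0.432+1.4\varepsilon)=v(0.068+1.9\varepsilon)+\varepsilon\ln\varepsilon$ is convex on $(0,\frac16]$. At $\varepsilon=0.08$ its value exceeds 0.00034 and its slope lies in (0, 0.0023), so it is positive on that interval. In summary,

$$(1+\varepsilon)\Delta\ge\frac{v^2}3,\qquad\text{and for }\varepsilon\le\tfrac16:\quad\Delta\ge\Delta_0=\begin{cases}\frac49-\frac43\varepsilon,&n\le3,\\0.432-1.4\varepsilon,&n\ge4.\end{cases}\tag{A2}$$

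**Bounds on σ.** Since $v^{-\nu}\le1+\nu\eta$, the first bracket of $\sigma$ in Eq. (2.11) is at most $1+\eta(\nu-\varepsilon)$. Since $1-x\le\nu u(1+x)/2$, the second is

$$\frac{(1-x)v}{2(1+\varepsilon)}-\frac{\nu(1+x)}{2\gamma}\le\frac{\nu(1+x)}4\left[\frac{uv}{1+\varepsilon}-1\right].$$

The tangent bound $\varepsilon u\le\varepsilon+e^{-2}$ gives

$$\eta^2\left[\frac{uv}{1+\varepsilon}-1\right]\le\frac{\varepsilon(e^{-2}v-2\varepsilon^2)}{v^2(1+\varepsilon)}<\frac1{50}.$$

Here the numerator is below 0.0136, and it is positive only for $\varepsilon<\frac14$, where the denominator exceeds 0.7. Therefore

$$\sigma\le\frac{\nu x}d\left[1+\eta(\nu-\varepsilon)\right]+\frac\nu{50}.$$

Now $\eta(\nu-\varepsilon)\le\nu\varepsilon$ and $x(1+\nu\varepsilon)/d\le\max(x,\nu)\le\varepsilon_1^\nu$, where $\varepsilon_1=\max(\varepsilon,\frac16)$. As $\nu\varepsilon_1^\nu$ increases with $\nu$,

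$$\sigma\le\bar\sigma=\tfrac13\varepsilon_1^{1/3}+\tfrac1{150}.\tag{A3}$$

For $\varepsilon\le\frac16$ we also have $\eta(\nu-\varepsilon)\le\frac1{30}$. The factor $\nu x/d=\nu/(\varepsilon^{-\nu}+\varepsilon)$ increases with $\nu$ while $\nu u\le1$. For $\nu=\frac13$ or $\frac15$ it increases with $\varepsilon$ up to $\frac16$. Evaluating at these endpoints gives

$$\sigma\le0.181\quad(n\le3,\ \tfrac1{16}\le\varepsilon\le\tfrac16),\qquad\sigma\le0.1335\quad(n\ge4,\ \tfrac1{25}\le\varepsilon\le\tfrac16).\tag{A4}$$

**Bounds on X.** The difference $X-k=2k/(e^{ku}-1)$ decreases with k, and X is convex in k. At k = 1, $X=1+2\eta$. At $k=\frac13$,

$$X=\frac59+\frac{32}9\varepsilon+\frac{2(2t-1)^3(2t+1)}{9(1-t)},$$

which is at most $0.56+3.6\varepsilon$ for $\varepsilon\le\frac16$. Interpolating in k gives, in this range,

$$k+2\eta\le X\le\bar X=1+2.4\varepsilon-\nu(1.32-3.6\varepsilon).\tag{A5}$$

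**A last bound.** The function $\varepsilon(1-\nu-x-\nu x)$ is largest at $x=(1-\nu)/(1+\nu)^2$. There it equals $\varepsilon\nu(1-\nu)/(1+\nu)\le\varepsilon/6$, and $\ln\varepsilon\le-3+\nu/2$. Hence

$$\varepsilon(1-\nu-x-\nu x)\le\tfrac16e^{-17/6}<0.01.\tag{A6}$$

## References

[1] M. Urano, A. Tomimatsu and H. Saida, Class. Quantum Grav. **26**, 105010 (2009).

[2] L. C. Zhang, M. S. Ma, H. H. Zhao and R. Zhao, Eur. Phys. J. C **74**, 3052 (2014), arXiv:1403.2151.

[3] L. C. Zhang, R. Zhao and M. S. Ma, Phys. Lett. B **761**, 74 (2016), arXiv:1610.09886.

[4] R. Zhao and L. C. Zhang, Commun. Theor. Phys. **70**, 578 (2018), arXiv:1710.07225.

[5] A. Ashfaq, N. Alessa and M. U. Shahzad, *Universality and calibration dependence of effective two-horizon thermodynamics in de Sitter spacetimes*, arXiv:2611.36515.

[6] Y. Zhang, W. Q. Wang, Y. B. Ma and J. Wang, *Phase transition and entropy force between two horizons in (n+2)-dimensional de Sitter space*, Adv. High Energy Phys. **2020**, 7263059 (2020), arXiv:2004.06796.

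[7] *Thermodynamics of phase transition in Reissner-Nordström-de Sitter spacetime*, arXiv:2104.02264.

[8] Y. Z. Du, H. F. Li and R. Zhao, *Overview of thermodynamic properties for Reissner-Nordström-de Sitter spacetime in induced phase space*, arXiv:2207.03126.

[9] Y. Zhang, Y. B. Ma, Y. Z. Du, H. F. Li and L. C. Zhang, *Phase transition and entropic force in Reissner-Nordström-de Sitter spacetime*, arXiv:2204.05621.

[10] E. P. Verlinde, JHEP **04**, 029 (2011).

[11] L. C. Zhang and R. Zhao, Phys. Lett. B **797**, 134798 (2019).

[12] X. Y. Guo, Y. Gao, H. F. Li and R. Zhao, Phys. Rev. D **102**, 124016 (2020), arXiv:2007.03284.

[13] P. C. W. Davies, Proc. R. Soc. Lond. A **353**, 499 (1977).

[14] *Schottky anomaly of Reissner-Nordström-de Sitter spacetime*, arXiv:2406.05406.
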